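\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{mechanism}{Mechanism}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\sm}{\setminus}
\newcommand{\BF}{\phi^{\mathrm{BF}}}
\newcommand{\PF}{\phi^{\mathrm{PF}}}

\begin{document}

\title{Strategyproof Bandwidth Allocation and the Limit of Balanced Fairness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Agents share a network, and each wants to send data along a route that only she knows. Without money, no strategyproof mechanism maximizes any CES welfare function other than maxmin welfare~\cite{plaut}. For every CES parameter $\rho<1$, we give a deterministic strategyproof mechanism whose welfare loss vanishes as the number of agents per route grows, at a rate independent of the network. For Nash welfare this mechanism is \emph{balanced fairness}, a classical rule from queueing theory. We prove that balanced fairness is proportionally fair up to a factor of two in every state of every network, and that it converges to proportional fairness, as Massouli\'e conjectured in 2007. A second strategyproof mechanism handles every sum of concave functions of the rates: with doubled capacities, it does at least as well as the optimum does with the original ones. Without extra capacity, it obtains at least half of the optimum for every CES welfare function, and a $2/e$ fraction for Nash welfare. The best published fraction for Nash welfare is $1/e$~\cite{cgg}.
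\end{abstract}

\section{Introduction}\label{sec:intro}

In the bandwidth allocation model of Kelly et al.~\cite{kelly}, a network consists of links with limited capacities. Each agent sends data along a fixed route, and her utility is her sending rate. A planner has to choose the rates without charging money. Good choices depend on the routes, and agents can gain by lying about them. An agent who claims an extra link slows down the competitors that cross it, which can free capacity on the links she really needs.

Plaut~\cite{plaut} designed a nonlinear trading post whose pure Nash equilibria are all optimal, for almost every CES welfare function. To play such an equilibrium, an agent must know what the others are doing. A planner would prefer a \emph{strategyproof} mechanism, in which reporting the true route is best regardless of the other reports. The same paper shows that such a mechanism cannot be exactly optimal, except for maxmin welfare.

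We ask how much welfare strategyproofness costs, and give two answers. If routes are shared by many agents, as when many flows run between the same pair of access points, the cost tends to zero. With no assumption at all, the cost is never more than a doubling of the capacities. The first answer also settles a conjecture about bandwidth sharing that does not mention incentives.

\subsection{Balanced fairness}

The allocation that maximizes the product of the rates is called \emph{proportionally fair}. Bonald and Prouti\`ere~\cite{bp} introduced a different rule, \emph{balanced fairness}. It requires that, for any two agents, the departure of the first changes the rate of the second by the same factor as the departure of the second changes the rate of the first. Together with the requirement that some link is always full, this determines the rates.

The rule was designed for networks in which flows arrive and leave at random. Under balanced fairness, the stationary distribution of the numbers of flows depends on the flow size distributions only through their means. This property is called \emph{insensitivity}, and it has made balanced fairness a standard substitute for proportional fairness in performance analysis~\cite{bmpv}. Massouli\'e~\cite{massoulie} conjectured that the two rules assign the same rates in the limit of many flows.

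We will see that balanced fairness is strategyproof, and that it is one member of a family of strategyproof rules with one member for each CES parameter below $1$. Our welfare analysis of this family proves the conjecture.

\subsection{CES welfare functions}

For $\rho\in(-\infty,1]$, the \emph{constant elasticity of substitution} (CES) welfare of a rate vector $x$ is
\[
U_\rho(x)=\Big(\sum_{i=1}^n x_i^\rho\Big)^{1/\rho}\quad(\rho\neq0),
\qquad
U_0(x)=\Big(\prod_{i=1}^n x_i\Big)^{1/n}.
\]
Here $U_1$ is utilitarian welfare, or total throughput, and $U_0$ is Nash welfare. Maxmin welfare is the limit $\rho\to-\infty$. In networking the maximizers are called $\alpha$-fair, with $\alpha=1-\rho$~\cite{mo}. Each of them maximizes a sum $\sum_i f_i(x_i)$ of concave functions, which is the general objective of network utility maximization~\cite{kelly}.

\subsection{Related work}\label{sec:related}

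\paragraph{Markets and equilibria.}
Goel, Hulett and Plaut~\cite{ghp} support CES optima by nonlinear prices when agents take prices as given. Br\^anzei, Gkatzelis and Mehta~\cite{bgm} analyze the Nash equilibria of trading post for Nash welfare, and Plaut~\cite{plaut} makes all pure equilibria optimal for every $\rho<1$. Plaut also gives a network with five agents and seven links on which, for each $\rho\in(-\infty,1]$, no strategyproof mechanism is always optimal~\cite[Section 5.1]{plaut}. The strategyproof mechanisms on a fixed network form a compact set, so some constant loss is unavoidable in general.

\paragraph{Strategyproof approximation.}
The closest earlier result is the Partial Allocation mechanism of Cole, Gkatzelis and Goel~\cite{cgg}. It replaces VCG payments by discarded resources, in the spirit of~\cite{hr}, and gives every agent at least $1/e$ of her proportionally fair utility. That guarantee holds agent by agent and covers more utility functions than ours. However, its ratio tends to $1/e$ even for identical agents on a single link. The same paper has a second mechanism that is nearly optimal for linear utilities under high demand. We know of no published constant guarantee for bandwidth allocation at any finite $\rho\ne0$.

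For Leontief utilities, which generalize our setting, Dominant Resource Fairness~\cite{drf} is strategyproof, but no strategyproof mechanism approximates utilitarian welfare within a factor better than the number of resources~\cite{pps}. Lou and Luo~\cite{lou} obtain a vanishing loss against the best fair allocation when there are two resources. Mechanisms without money for particular packing problems with linear objectives appear in~\cite{dg,fkv,ckkm}.

\paragraph{Balanced and proportional fairness.}
Massouli\'e~\cite{massoulie} proved that the potential function behind balanced fairness agrees with the optimal value of the proportional fairness program up to logarithmic terms. Rates are determined by first differences of the potential, so this does not control them in a given state. Walton~\cite{walton} showed that proportional fairness is the only possible limit of an insensitive and maximally stable rule. To our knowledge, the existence of the limit for balanced fairness has remained open.

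\paragraph{Cooperative games.}
Our first mechanism is the egalitarian solution of Myerson~\cite{myerson80} and Kalai and Samet~\cite{ks}, applied to the transformed rates $x_i^\rho/\rho$ or $\ln x_i$. We write it with the potential of Hart and Mas-Colell~\cite{hm89}. Its monotonicity is due to~\cite{ks}, and the link between monotone bargaining solutions and strategyproofness for Leontief utilities appears in~\cite{fgss}. Our contribution is the welfare analysis. Hart and Mas-Colell~\cite{hm95} prove a limit theorem for egalitarian solutions with a fixed number of types, under regularity assumptions on the Pareto frontier. Our bounds are explicit, do not depend on the number of types, and allow the flat faces that network capacity constraints create.

\subsection{Our results}\label{sec:results}

Table~\ref{tbl} lists the guarantees for CES welfare. We write $H_q=1+\frac12+\dots+\frac1q$. Both of our mechanisms are deterministic, use no money, and are exactly strategyproof on all instances, whether or not routes are shared.

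\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|c|c|c|c}
 & $\rho<0$ & $\rho=0$ & $0<\rho<1$ & $\rho=1$\\ \hline
At least $q$ agents per route & $1-O(1/q)$ & $1-\frac{H_q}{2q}$ & $1-O(q^{\rho-1})$ & $\frac{q}{q+1}$\\ \hline
Every instance & $(1-\rho/2)^{1/\rho}$ & $2/e$ & $(1-\rho/2)^{1/\rho}$ & $1/2$
\end{tabular}
\caption{Fractions of the optimal CES welfare obtained by strategyproof mechanisms. The first three entries of the top row come from Theorem~\ref{thm:main}, and the others from Theorem~\ref{thm:ces}. Hidden constants depend only on $\rho$. Every entry of the bottom row is at least $1/2$.}
\label{tbl}
\end{table}

\paragraph{The balanced mechanism and Massouli\'e's conjecture.}
Our main result is Theorem~\ref{thm:main}. For each $\rho<1$, the balanced mechanism always obtains a constant fraction of the optimal CES welfare. The fraction tends to $1$ as the number of agents on each used route grows, uniformly over all networks, capacities and numbers of routes.

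For $\rho=0$ the mechanism is balanced fairness. Theorem~\ref{thm:limit} shows that if $n_r$ agents use route $r$, the total rates $\BF_r$ and $\PF_r$ that the two rules give to the routes satisfy
\[
\sum_r n_r\,\frac{(\BF_r-\PF_r)^2}{\BF_r\,\PF_r}\ \le\ 2\sum_r H_{n_r}.
\]
This holds in every state and for every convex capacity region. The weights on the left grow linearly and the right side grows logarithmically, so Massouli\'e's conjecture follows.

\paragraph{Doubling the capacities.}
Theorem~\ref{thm:double} covers any objective $\sum_i f_i(x_i)$ with publicly known, concave, nondecreasing $f_i$. It gives a strategyproof mechanism that, on the network with doubled capacities, is at least as good as the optimum of the original network. The form of this guarantee is borrowed from selfish routing~\cite{rt}. For Nash welfare the same mechanism obtains $2/e\approx0.736$ of the optimum with no extra capacity, even for Leontief utilities.

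\medskip
Section~\ref{sec:model} gives the definitions. Section~\ref{sec:balanced} analyzes the balanced mechanism, Section~\ref{sec:limit} applies the analysis to balanced fairness, and Section~\ref{sec:double} proves the doubling theorem. The proofs use only standard facts of convex analysis.

\section{Model}\label{sec:model}

There is a set $N=\{1,\dots,n\}$ of agents and a set $M$ of links, where link $j$ has capacity $s_j>0$. Agent $i$ has a private nonzero \emph{demand} $d_i\in\R_{\ge0}^M$. Her utility for a bundle of link capacity is the largest $t$ such that the bundle contains $t d_i$. These are \emph{Leontief utilities}. \emph{Bandwidth allocation} is the case in which every demand, true or reported, is the indicator vector of a nonempty set of links, called a \emph{route}.

Our mechanisms collect the demands, choose a \emph{rate} $x_i$ for each agent, and give her $x_i$ times her reported demand. The feasible rate vectors are
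\[
P=\Big\{x\in\R^N_{\ge0}:\ \sum_{i\in N}d_{ij}x_i\le s_j\text{ for all }j\in M\Big\}.
\]
We need only a few properties of this set. A \emph{region} is a compact convex subset of the nonnegative orthant that contains a strictly positive vector and is closed under decreasing coordinates within the orthant. For $S\subseteq N$, let $P_S$ be the set of vectors in $P$ that vanish outside $S$. We write $S\sm i$ for $S\sm\{i\}$.

Let $f_\rho(t)=t^\rho/\rho$ for $\rho\ne0$ and $f_0(t)=\ln t$, with $f_\rho(0)=-\infty$ when $\rho\le0$. Then $U_\rho(x)$ is an increasing function of $\sum_i f_\rho(x_i)$, and $U_\rho(cx)=cU_\rho(x)$ for $c>0$.

\subsection{Strategyproofness}

A mechanism is \emph{strategyproof} if no agent can raise her true utility by misreporting her demand, whatever the others report. A \emph{rule} picks a point $x(P)\in P$ from every region $P$. Applied to the region of the reported demands, a rule is a mechanism. The first property below is the individual monotonicity axiom of bargaining theory~\cite{kalaismor}.

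\begin{definition}
A rule is \emph{monotone} if $x_i(P')\le x_i(P)$ whenever $P'\subseteq P$ and $P'_{N\sm i}=P_{N\sm i}$. It is \emph{scale covariant} if stretching coordinate $i$ of the region by a factor $c>0$ multiplies $x_i$ by $c$ and leaves the other rates unchanged.
\end{definition}

\begin{lemma}\label{lem:sp}
A monotone rule is strategyproof for bandwidth allocation. If it is also scale covariant, it is strategyproof for Leontief utilities.
\end{lemma}

\begin{proof}
Suppose agent $i$ reports $d_i'$ instead of $d_i$ and receives rate $x_i'$. Her true utility is $cx_i'$, where $c=\min\{d'_{ij}/d_{ij}:d_{ij}>0\}$. If $c=0$, she has not gained. Otherwise, the report $d_i'/c$ would give her rate $cx_i'$. This is trivial in bandwidth allocation, where $c=1$, and follows from scale covariance for Leontief utilities. Since $d_i'/c\ge d_i$, the region for that report lies inside the truthful region. The two regions agree when her rate is zero. By monotonicity, $cx_i'$ is at most her truthful rate.
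\end{proof}

\subsection{Classes, proportional fairness and balanced fairness}\label{sec:classes}

A partition $N_1,\dots,N_K$ of the agents is a partition into \emph{classes} for $P$ if there is a region $C\subseteq\R^K_{\ge0}$ such that
\[
P=\Big\{x\in\R^N_{\ge0}:\ \Big(\sum_{i\in N_r}x_i\Big)_{r=1}^K\in C\Big\}.
\]
Grouping agents by route gives such a partition, and so does the partition into singletons. We write $n_r=|N_r|$, and $q_i$ for the size of the class of agent $i$.

Queueing theory fixes $C$ and varies the \emph{state} $\n=(n_1,\dots,n_K)\in\mathbb{Z}_{\ge0}^K$. Empty classes receive rate zero. The \emph{proportionally fair} class rates $\PF(\n)$ maximize $\sum_{r:n_r>0} n_r\ln\phi_r$ over $\phi\in C$. By the first-order condition,
\begin{equation}\label{eq:pf}
\sum_{r:\,n_r>0}n_r\frac{Z_r}{\PF_r(\n)}\le n\qquad\text{for all }Z\in C,
\end{equation}
where $n=\sum_r n_r$. The \emph{balanced fair} class rates~\cite{bp,bmpv} are defined for $\n\neq0$ by
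\begin{equation}\label{eq:bf}
\BF_r(\n)=\frac{B(\n-e_r)}{B(\n)},\qquad
B(\n)=\min\Big\{\beta>0:\ \Big(\frac{B(\n-e_r)}{\beta}\Big)_{r=1}^K\in C\Big\}.
\end{equation}
Here $e_r$ is the $r$th unit vector, $B(0)=1$, and $B$ is zero on vectors with a negative entry. Both rules split each class rate equally within the class.

\section{The balanced mechanism}\label{sec:balanced}

Throughout this section, fix $\rho<1$ and write $f=f_\rho$. The mechanism allocates rates to every subset of the agents, in order of size, and returns the allocation for the full set.

\begin{mechanism}[The balanced mechanism]\label{mech:bal}
Given a region $P$:
\begin{enumerate}
\item Set $G(\emptyset)=0$. For each nonempty $S\subseteq N$, define the \emph{potential}
\begin{equation}\label{eq:G}
G(S)=\max_{z\in P_S}\ \min_{i\in S}\ \big(G(S\sm i)+f(z_i)\big).
\end{equation}
\item Define $x(S)$ by $x_i(S)=0$ for $i\notin S$ and
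\begin{equation}\label{eq:x}
f(x_i(S))=G(S)-G(S\sm i)\qquad\text{for }i\in S.
\end{equation}
\item Return $x(N)$.
\end{enumerate}
\end{mechanism}

For an integer $q\ge1$, let
\[
c_\rho(q)=
\begin{cases}
\big(1+\min\{-\rho,\ (1-\rho)/q\}\big)^{1/\rho} & \text{if }\rho<0,\\[2pt]
1-H_q/(2q) & \text{if }\rho=0,\\[2pt]
\big(1-\min\{\rho,\ q^{\rho-1}\}\big)^{1/\rho} & \text{if }0<\rho<1.
\end{cases}
\]
This is nondecreasing in $q$ and tends to $1$. At $q=1$ it equals $1/2$ for $\rho=0$, and $(1-\rho)^{1/\rho}$ otherwise.

\begin{theorem}\label{thm:main}
For every $\rho<1$, Mechanism~\ref{mech:bal} is strategyproof for bandwidth allocation. For $\rho=0$ it is strategyproof for Leontief utilities. For every region $P$ and every partition into classes, if $z^*$ maximizes $U_\rho$ over $P$, then
\[
U_\rho(x(N))\ \ge\ U_\rho\big(c_\rho(q_1)z_1^*,\ \dots,\ c_\rho(q_n)z_n^*\big).
\]
In particular, if every class has at least $q$ agents, the mechanism obtains at least a $c_\rho(q)$ fraction of the optimal welfare.
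\end{theorem}

\subsection{Intuition behind the mechanism}

Take $\rho=0$ and two links of capacity $1$. Agents 1 and 2 use one link each, and agent 3 uses both. Then $e^{G}$ equals $1$ on singletons and on $\{1,2\}$, and equals $1/2$ on $\{1,3\}$ and $\{2,3\}$. By~\eqref{eq:x}, the final rates are proportional to $(2,2,1)$. They are raised until a link is full, which gives $(2/3,2/3,1/3)$.

The incentives can be read from~\eqref{eq:x}. Agent $i$ cannot affect $G(N\sm i)$, and claiming extra links can only lower $G(N)$.

Efficiency is less apparent, because the definition promises only one full link, and the rest of the network might be nearly idle. We use the symmetry in~\eqref{eq:x}: measured by $f$, agent $k$ gains as much from the departure of $i$ as $i$ gains from the departure of $k$. When any agent leaves, the users of the full link can collectively gain only the capacity that she releases on it. By symmetry, when a suitably weighted random user of that link leaves, the \emph{whole network} gains little on average. Removing agents one at a time then relates the final welfare to the optimum.

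\subsection{Feasibility and incentives}

We first check that the mechanism is well defined, and find the analogue of a full link in an arbitrary region.

\begin{lemma}\label{lem:basic}
Let $S\neq\emptyset$. Equation~\eqref{eq:x} has a unique solution $x_i(S)>0$ for every $i\in S$, and $x(S)\in P_S$. Moreover, there is $a\in\R_{\ge0}^S$ such that
\begin{equation}\label{eq:link}
\sum_{k\in S}a_kz_k\ \le\ \sum_{k\in S}a_kx_k(S)=1\qquad\text{for all }z\in P_S.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $|S|$. The set $P_S$ is compact and contains a vector $z^+$ that is positive on $S$. So the maximum in~\eqref{eq:G} is finite and is attained at some $\hat z$, and $G(S)-G(S\sm i)\le f(\hat z_i)$ for all $i\in S$. If $\rho\le0$, then $f$ maps $(0,\hat z_i]$ bijectively onto $(-\infty,f(\hat z_i)]$, so $0<x_i(S)\le \hat z_i$.

If $\rho>0$, the same conclusion follows once we show that $G(S)>G(S\sm i)$ for all $i\in S$. Let $k\in S$ maximize $G(S\sm k)$. For $i\in S\sm k$, the induction hypothesis gives
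\[
G(S\sm i)+f(x_i(S\sm k))>G(S\sm\{i,k\})+f(x_i(S\sm k))=G(S\sm k).
\]
Put $z=(1-\varepsilon)x(S\sm k)+\varepsilon z^+\in P_S$. For small $\varepsilon>0$, we have $G(S\sm i)+f(z_i)>G(S\sm k)$ for all $i\in S\sm k$ by continuity, and also for $i=k$ because $f(z_k)>0$. Thus $G(S)>G(S\sm k)$, as needed.

In both cases $x(S)\le\hat z$, so $x(S)\in P_S$. By~\eqref{eq:G}, no vector in $P_S$ exceeds $x(S)$ in every coordinate of $S$. Separate $P_S$ from the open convex set of vectors in $\R^S$ that do. This gives a nonzero $a\ge0$ such that $x(S)$ maximizes $a\cdot z$ over $P_S$. Since $a\cdot x(S)>0$, we can rescale $a$ to obtain~\eqref{eq:link}.
\end{proof}

The next lemma supplies the hypotheses of Lemma~\ref{lem:sp}.

\begin{lemma}\label{lem:mono}
Mechanism~\ref{mech:bal} is monotone. For $\rho=0$ it is scale covariant.
\end{lemma}

\begin{proof}
By induction in~\eqref{eq:G}, the value $G(S)$ depends only on $P_S$ and does not increase when $P_S$ shrinks. If $P$ shrinks while $P_{N\sm i}$ stays fixed, then $G(N)-G(N\sm i)$ does not increase, and neither does $x_i(N)$.

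Let $\rho=0$ and stretch coordinate $i$ by $c$. By induction, $G(S)$ increases by $\ln c$ if $i\in S$ and is unchanged otherwise. Scale covariance now follows from~\eqref{eq:x}.
\end{proof}

Permuting the agents within a class preserves $P$. Hence $G(S)$ depends only on the numbers $n_r(S)=|S\cap N_r|$, and members of $S$ in the same class receive the same rate in $x(S)$.

\subsection{Welfare for $\rho\ne0$}

Let $W(S)=\sum_{i\in S}f(x_i(S))$. The following lemma carries out the symmetry argument.

\begin{lemma}\label{lem:key}
If $\rho\ne0$, then $W(S)\ge(1-\rho)G(S)$ for all $S\subseteq N$.
\end{lemma}

\begin{proof}
Both sides vanish for $S=\emptyset$, and we use induction on $|S|$. Write $x=x(S)$, take $a$ from Lemma~\ref{lem:basic}, and put $p_k=a_k/f'(x_k)$. These weights are nonnegative and not all zero. For distinct $i,k\in S$, let
\[
\Delta_{ik}=f(x_k(S\sm i))-f(x_k)=G(S\sm i)+G(S\sm k)-G(S\sm\{i,k\})-G(S).
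\]
The last expression shows that $\Delta_{ik}=\Delta_{ki}$. Concavity of $f$, followed by~\eqref{eq:link} for $z=x(S\sm i)$, gives
\[
\sum_{k\in S\sm i}p_k\Delta_{ik}\ \le\ \sum_{k\in S\sm i}a_k\big(x_k(S\sm i)-x_k\big)\ \le\ a_ix_i\ =\ p_i\,\rho f(x_i),
\]
where the equality uses $tf'(t)=\rho f(t)$. Sum over $i\in S$ and apply the symmetry:
\[
\sum_{k\in S}p_k\sum_{i\in S\sm k}\Delta_{ki}\ \le\ \sum_{k\in S}p_k\,\rho f(x_k).
\]
So some $k\in S$ satisfies $\sum_{i\in S\sm k}\Delta_{ki}\le\rho f(x_k)$. The left side of this inequality equals $W(S\sm k)-W(S)+f(x_k)$. Therefore
\[
W(S)\ge W(S\sm k)+(1-\rho)f(x_k)\ge(1-\rho)\big(G(S\sm k)+f(x_k)\big)=(1-\rho)G(S).\qedhere
\]
\end{proof}

To bound the potential from below, we compare with the rule that reserves a fixed total rate for each class. For $\rho=0$ such a comparison is used in~\cite{massoulie}.

\begin{lemma}\label{lem:static}
If $Z\in C$ is strictly positive, then $G(N)\ge\sum_{r=1}^K\sum_{\ell=1}^{n_r}f(Z_r/\ell)$.
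\end{lemma}

\begin{proof}
Let $\Gamma(S)=\sum_r\sum_{\ell=1}^{n_r(S)}f(Z_r/\ell)$. We show $G(S)\ge\Gamma(S)$ by induction, starting from $G(\emptyset)=\Gamma(\emptyset)=0$. Give each $i\in S\cap N_r$ the rate $z_i=Z_r/n_r(S)$. This defines a vector in $P_S$. For every $i\in S$ we have $G(S\sm i)+f(z_i)\ge\Gamma(S\sm i)+f(z_i)=\Gamma(S)$. Now apply~\eqref{eq:G}.
\end{proof}

\subsection{Welfare for $\rho=0$}

For Nash welfare the symmetry is multiplicative, and it yields an approximate form of~\eqref{eq:pf}. Let $b_0=0$. For $q\ge1$, let $b_q$ be the positive solution of
\begin{equation}\label{eq:b}
2b_q(b_q-b_{q-1})=1.
\end{equation}
This sequence is increasing, with $b_1^2=1/2$ and $b_q^2-b_{q-1}^2=1-1/(4b_q^2)$. Each of these increments lies in $[1/2,1]$, so $q/2\le b_q^2\le q$. It follows that the $q$th increment is at least $1-1/(2q)$. Summing,
\begin{equation}\label{eq:bbound}
\frac q2\ \le\ q-\frac{H_q}{2}\ \le\ b_q^2\ \le\ q.
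\end{equation}
Let $\phi_r(S)=\sum_{i\in N_r}x_i(S)$ be the total rate of class $r$ in $x(S)$.

\begin{lemma}\label{lem:nash}
If $\rho=0$, then for every $Z\in C$ and $S\subseteq N$,
\[
D(S):=\sum_{r:\,n_r(S)>0}b_{n_r(S)}^2\,\frac{Z_r}{\phi_r(S)}\ \le\ |S|.
\]
\end{lemma}

\begin{proof}
We use induction on $|S|$, starting from $D(\emptyset)=0$. Take $a$ from Lemma~\ref{lem:basic} and put $p_k=a_kx_k(S)$. This is a probability distribution on $S$. For all $i,k\in S$,
\[
x_k(S)\,x_i(S\sm k)=x_i(S)\,x_k(S\sm i).
\]
Indeed, both sides equal $\exp(G(S)-G(S\sm\{i,k\}))$ if $i\ne k$, and both are zero if $i=k$. Multiply by $a_k$, sum over $k$, and apply~\eqref{eq:link} to $x(S\sm i)$. This gives $\sum_kp_kx_i(S\sm k)\le x_i(S)$. Summing over $i\in S\cap N_r$,
\begin{equation}\label{eq:super}
\sum_{k\in S}p_k\,\phi_r(S\sm k)\le\phi_r(S).
\end{equation}

Fix a class $r$ with $q=n_r(S)>0$, and let $\pi_r=\sum_{k\in S\cap N_r}p_k$. By~\eqref{eq:b},
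\begin{equation}\label{eq:meanb}
\sum_{k\in S}p_k\,b_{n_r(S\sm k)}=b_q-\pi_r(b_q-b_{q-1})=b_q-\frac{\pi_r}{2b_q}.
\end{equation}
For any real $\tau$ and $b$ and any $\phi>0$, we have $b^2/\phi\ge2\tau b-\tau^2\phi$. This remains true for $b=\phi=0$ if we read $0/0$ as $0$, which covers the case in which the class becomes empty. Take $\tau=b_q/\phi_r(S)$. Then~\eqref{eq:super} and~\eqref{eq:meanb} give
\[
\sum_{k\in S}p_k\frac{b_{n_r(S\sm k)}^2}{\phi_r(S\sm k)}
\ \ge\ 2\tau\Big(b_q-\frac{\pi_r}{2b_q}\Big)-\tau^2\phi_r(S)
\ =\ \frac{b_q^2-\pi_r}{\phi_r(S)}.
\]
Multiply by $Z_r$ and sum over the classes that meet $S$:
\[
\sum_{k\in S}p_kD(S\sm k)\ \ge\ D(S)-\sum_{r:\,n_r(S)>0}\frac{\pi_rZ_r}{\phi_r(S)}\ =\ D(S)-\sum_{k\in S}a_kz_k,
\]
where $z_k=x_k(S)Z_r/\phi_r(S)$ for $k\in S\cap N_r$, and $z_k=0$ outside $S$. The total of $z$ over class $r$ is $Z_r$ or $0$, so $z\in P_S$. By~\eqref{eq:link}, the last sum is at most $1$. The left side is at most $|S|-1$ by induction, so $D(S)\le|S|$.
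\end{proof}

\subsection{Main theorem}

It remains to combine the lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:basic} gives feasibility, and Lemmas~\ref{lem:sp} and~\ref{lem:mono} give strategyproofness.

The optimum $z^*$ is strictly positive, because $f'(t)\to\infty$ as $t\to0$ and $P$ contains a positive vector. It is constant on each class, because averaging within a class preserves feasibility and $f$ is strictly concave. Let $Z\in C$ be its vector of class totals, so that $z_i^*=Z_r/n_r$ for $i\in N_r$.

Case 1: $\rho=0$. For $i\in N_r$ we have $z_i^*/x_i(N)=Z_r/\phi_r(N)$. By~\eqref{eq:bbound}, $b_q^2\ge q\,c_0(q)$. So Lemma~\ref{lem:nash} gives
\[
\frac1n\sum_{i\in N}\frac{c_0(q_i)z_i^*}{x_i(N)}\le1.
\]
The geometric mean of these $n$ ratios is then at most $1$, which is the claim.

Case 2: $\rho\ne0$. Since $1-\rho>0$, Lemmas~\ref{lem:key} and~\ref{lem:static} give
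\[
W(N)\ge\sum_{i\in N}A(q_i)f(z_i^*),\qquad\text{where}\quad A(q)=(1-\rho)\,q^{\rho-1}\sum_{\ell=1}^q\ell^{-\rho}.
\]
If $\rho>0$, the sum over $\ell$ is at least $q^{1-\rho}$ and at least $\int_1^qt^{-\rho}\,dt$. Hence $A(q)\ge\max\{1-\rho,\,1-q^{\rho-1}\}=c_\rho(q)^\rho$. If $\rho<0$, the sum is at most $q^{1-\rho}$ and at most $q^{-\rho}+\int_0^qt^{-\rho}\,dt$. Hence $A(q)\le\min\{1-\rho,\,1+(1-\rho)/q\}=c_\rho(q)^\rho$. As $f$ has the sign of $\rho$, in both cases $A(q_i)f(z_i^*)\ge f(c_\rho(q_i)z_i^*)$. Summing over $i$ proves the claim.
\end{proof}

\section{Balanced fairness converges to proportional fairness}\label{sec:limit}

We now translate Lemma~\ref{lem:nash} into the language of Section~\ref{sec:classes}. Part 3 of the next theorem is Massouli\'e's conjecture.

\begin{theorem}\label{thm:limit}
Let $C\subseteq\R_{\ge0}^K$ be any region, and let $\n\ne0$ be a state with $n$ agents in total. With sums taken over the nonempty classes:
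\begin{enumerate}
\item For every $Z\in C$, $\ \displaystyle\sum_r n_r\frac{Z_r}{\BF_r(\n)}\le2n$.
\item $\displaystyle\sum_r n_r\frac{(\BF_r(\n)-\PF_r(\n))^2}{\BF_r(\n)\,\PF_r(\n)}\le2\sum_rH_{n_r}$.
\item $\BF(t\n)\to\PF(\n)$ as the integer $t$ tends to infinity. The error is $O(\sqrt{(\log t)/t})$.
\end{enumerate}
\end{theorem}

\subsection{Proof of convergence}

We first confirm that the two definitions describe the same rule.

\begin{lemma}\label{lem:same}
For $\rho=0$, the class totals of Mechanism~\ref{mech:bal} are the balanced fair rates: $\phi_r(N)=\BF_r(\n)$.
\end{lemma}

\begin{proof}
Let $\n(S)=(n_r(S))_r$ and $F(S)=\prod_rn_r(S)!$. We show by induction that $B(\n(S))=e^{-G(S)}/F(S)$, which is clear for $S=\emptyset$. Let $S\ne\emptyset$ and $\beta>0$. Split each class rate $B(\n(S)-e_r)/\beta$ equally among the members of $S\cap N_r$. By induction, agent $i\in S$ receives $e^{-G(S\sm i)}/(\beta F(S))$. By~\eqref{eq:G}, these rates are feasible exactly when $-\ln(\beta F(S))\le G(S)$. So the least feasible $\beta$ is $e^{-G(S)}/F(S)$, as claimed. Now~\eqref{eq:bf} gives $\BF_r(\n)=n_re^{G(N)-G(N\sm i)}=n_rx_i(N)$ for $i\in N_r$.
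\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Both rules give zero to empty classes, so we delete those coordinates. Lemmas~\ref{lem:nash} and~\ref{lem:same} give
\begin{equation}\label{eq:bfpf}
\sum_rb_{n_r}^2\frac{Z_r}{\BF_r(\n)}\le n\qquad\text{for all }Z\in C.
\end{equation}
Part 1 follows from $b_q^2\ge q/2$.

For part 2, let $\sigma_r=\BF_r(\n)/\PF_r(\n)$. Taking $Z=\PF(\n)$ in~\eqref{eq:bfpf} gives $\sum_rb_{n_r}^2/\sigma_r\le n$. Taking $Z=\BF(\n)$ in~\eqref{eq:pf} and using $b_q^2\le q$ gives $\sum_rb_{n_r}^2\sigma_r\le n$. Add these inequalities and subtract $2\sum_rb_{n_r}^2$. By~\eqref{eq:bbound},
\[
\sum_r\frac{n_r}{2}\cdot\frac{(\sigma_r-1)^2}{\sigma_r}
\ \le\ \sum_rb_{n_r}^2\Big(\sigma_r+\frac1{\sigma_r}-2\Big)
\ \le\ 2\sum_r\big(n_r-b_{n_r}^2\big)\ \le\ \sum_rH_{n_r}.
\]

For part 3, let $L$ bound all coordinates of vectors in $C$. Since $\PF(t\n)=\PF(\n)$, part 2 for the state $t\n$ gives
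\[
|\BF_r(t\n)-\PF_r(\n)|\le L\sqrt{\frac{2KH_{tn}}{t\,n_r}}.\qedhere
\]
\end{proof}

The classes need not grow in proportion. For a fixed $C$ and any sequence of states, part 2 shows that $\BF_r/\PF_r\to1$ for every class with $n_r/H_n\to\infty$.

\subsection{Fairness properties}

Dominant Resource Fairness is usually justified by strategyproofness together with three further properties~\cite{drf}. Balanced fairness has the first two of them, and has the third when demands are positive.

\begin{theorem}\label{thm:fair}
Run Mechanism~\ref{mech:bal} with $\rho=0$ on Leontief utilities.
\begin{enumerate}
\item No agent prefers another agent's bundle to her own.
\item No agent prefers a $1/n$ share of every link to her own bundle.
\item Some link is full. If all $d_{ij}$ are positive, the allocation is Pareto optimal.
\end{enumerate}
\end{theorem}

\begin{proof}
For part 1, suppose $d_k\ge cd_i$ with $c>0$. We must show $x_i(N)\ge cx_k(N)$. By scale covariance we may take $c=1$. If we rename $k$ as $i$, then $P_{N\sm i}$ becomes a subset of $P_{N\sm k}$. So $G(N\sm i)\le G(N\sm k)$, and~\eqref{eq:x} gives $x_i(N)\ge x_k(N)$.

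For part 2, let $m_i=\max\{z_i:z\in P\}$. The equal share is worth $m_i/n$ to agent $i$. We show $x_i(S)\ge m_i/|S|$ for all $S\ni i$ by induction on $h=|S|$, the case $h=1$ being clear. Let $z=(m_i/h)e_i+(1-1/h)x(S\sm i)\in P_S$. For $k\in S\sm i$,
\[
e^{G(S\sm k)}z_k\ \ge\ e^{G(S\sm\{i,k\})}\frac{m_i}{h-1}\cdot\frac{h-1}{h}\,x_k(S\sm i)\ =\ e^{G(S\sm i)}\frac{m_i}{h}\ =\ e^{G(S\sm i)}z_i.
\]
By~\eqref{eq:G}, $e^{G(S)}\ge e^{G(S\sm i)}m_i/h$, as needed.

For part 3, if no link were full, then $(1+\varepsilon)x(N)$ would be feasible for some $\varepsilon>0$, contradicting~\eqref{eq:link}. When every agent uses the full link, no rate can rise unless another falls.
\end{proof}

\section{Doubling the capacities suffices for every concave objective}\label{sec:double}

The guarantee of Theorem~\ref{thm:main} weakens as $\rho$ approaches $1$, and it is specific to CES welfare. Our second mechanism has neither limitation. For each agent $i$, let $f_i:[0,\infty)\to[-\infty,\infty)$ be a publicly known concave nondecreasing function that is finite on $(0,\infty)$ and satisfies $f_i(0)=\lim_{t\downarrow0}f_i(t)$. For weights $\theta\in[0,1]^n$, define
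\[
V(\theta)=\max_{x\in P}\sum_{i\in N}\theta_if_i(x_i),
\]
where terms with $\theta_i=0$ are omitted. We write $V(t,\theta_{-i})$ for the value when $\theta_i$ is replaced by $t$. All expectations below are over a uniformly random $\theta\in[0,1]^n$.

\begin{mechanism}[The averaging mechanism]\label{mech:avg}
Given a region $P$:
\begin{enumerate}
\item For each agent $i$, let $g_i=\E\big[V(1,\theta_{-i})-V(0,\theta_{-i})\big]$.
\item Return the rates $y_i=\min\{t\ge0:f_i(t)\ge g_i\}$.
\end{enumerate}
\end{mechanism}

\begin{theorem}\label{thm:double}
Mechanism~\ref{mech:avg} is feasible, and it is strategyproof for bandwidth allocation. For every region $P$ and every $z\in P$,
\[
\sum_{i\in N}f_i(y_i)\ \ge\ \sum_{i\in N}f_i(z_i/2).
\]
In particular, when run with doubled capacities, it achieves at least the optimal value of $\sum_if_i(x_i)$ for the original capacities.
\end{theorem}

The quantity $g_i$ is the expected VCG utility of agent $i$ when she has weight $1$ and the others have random weights. The envelope formula of auction theory~\cite{myerson81} identifies it with her expected value, before any payment, when her own weight is random too. This makes it possible to deliver all the $g_i$ at once.

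\subsection{Proof of the doubling theorem}

The first lemma makes the envelope argument precise.

\begin{lemma}\label{lem:envelope}
For almost every $\theta$, every maximizer $x$ in the definition of $V(\theta)$ satisfies $f_i(x_i)=\partial_iV(\theta)$ for all $i$. Moreover, $g_i=\E[\partial_iV(\theta)]$, and
\begin{equation}\label{eq:sum}
\sum_{i\in N}g_i=\E\Big[V(\theta)+\sum_{i\in N}\big(V(\theta)-V(0,\theta_{-i})\big)\Big].
\end{equation}
\end{lemma}

\begin{proof}
Mixing a maximizer with a small multiple of a positive vector of $P$ shows that $V(\theta)$ is the supremum of $\sum_i\theta_if_i(x_i)$ over the strictly positive $x\in P$. As a supremum of linear functions, $V$ is convex and lower semicontinuous. It is bounded on the cube, since $P$ is bounded and contains a positive vector. Hence $V$ is differentiable almost everywhere. Its restriction to any segment is convex and continuous, and so is the integral of its derivative.

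If $\theta$ is interior and $x$ is a maximizer, then $(f_i(x_i))_i$ is a subgradient of $V$ at $\theta$. This proves the first claim, and shows that $V(\theta)=\sum_i\theta_i\partial_iV(\theta)$ almost everywhere. Each $\partial_iV$ is bounded above, so we may integrate over $\theta_i$ first. This gives
\[
\E[\partial_iV(\theta)]=g_i,\qquad
\E[(1-\theta_i)\partial_iV(\theta)]=\E[V(\theta)-V(0,\theta_{-i})].
\]
Sum the second identity over $i$ and add $\E[\sum_i\theta_i\partial_iV(\theta)]=\E[V(\theta)]$ to obtain~\eqref{eq:sum}.
\end{proof}

The second lemma bounds the integrand in~\eqref{eq:sum}, and is the source of the factor two.

\begin{lemma}\label{lem:average}
For all strictly positive $\theta\in[0,1]^n$ and all $z\in P$,
\[
V(\theta)+\sum_{i\in N}\big(V(\theta)-V(0,\theta_{-i})\big)\ \ge\ 2\sum_{k\in N}\theta_kf_k(z_k/2).
\]
\end{lemma}

\begin{proof}
For each $i$, choose $x^{(i)}\in P_{N\sm i}$ attaining $V(0,\theta_{-i})$. By convexity, $P$ contains
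\[
\bar x=\frac{1}{n+1}\Big(z+\sum_{i\in N}x^{(i)}\Big).
\]
Since $x_k^{(k)}=0$, the coordinate $\bar x_k$ is also the average of the following $n+1$ numbers: two copies of $z_k/2$, and $x_k^{(i)}$ for each $i\ne k$. Concavity gives
\[
(n+1)f_k(\bar x_k)\ge2f_k(z_k/2)+\sum_{i\ne k}f_k(x_k^{(i)}).
\]
Multiply by $\theta_k$ and sum over $k$. This yields $(n+1)V(\theta)\ge2\sum_k\theta_kf_k(z_k/2)+\sum_iV(0,\theta_{-i})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:double}]
Let $Q$ be the set of $v\in\R^n$ for which some $x\in P$ has $f_i(x_i)\ge v_i$ for all $i$. This set is closed and convex. By Lemma~\ref{lem:envelope}, it contains $\nabla V(\theta)$ for almost every $\theta$, so it contains the mean $g$. Thus some $x\in P$ has $f_i(x_i)\ge g_i$ for all $i$. It follows that $y$ is well defined and $y\le x$, so $y\in P$.

The value $V(0,\theta_{-i})$ depends only on $P_{N\sm i}$, and $V(1,\theta_{-i})$ does not increase when $P$ shrinks. Since $y_i$ is nondecreasing in $g_i$, the rule is monotone. Lemma~\ref{lem:sp} gives strategyproofness.

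Finally, by~\eqref{eq:sum}, Lemma~\ref{lem:average} and $\E[\theta_k]=1/2$,
\[
\sum_{i\in N}f_i(y_i)\ge\sum_{i\in N}g_i\ge\sum_{k\in N}f_k(z_k/2).
\]
If $P$ is the region for the doubled capacities, then $z/2$ ranges over the region for the original ones.
\end{proof}

There is also a simple randomized version: draw $\theta$ once and return a maximizer of the weighted objective. By Lemma~\ref{lem:envelope}, the expected value of $f_i$ at agent $i$'s rate is $g_i$. So truthful reporting is dominant for an agent who maximizes this expectation, and the welfare bound holds in expectation. This version solves one ordinary network utility maximization problem.

\subsection{Sharper bounds for CES welfare}

Theorem~\ref{thm:double} already gives half of the optimal CES welfare for every $\rho\le1$. Using the first-order conditions in place of Lemma~\ref{lem:average} gives more.

\begin{theorem}\label{thm:ces}
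Let $\rho\le1$, and run Mechanism~\ref{mech:avg} with $f_i=f_\rho$ for all $i$. For every $z\in P$:
\begin{enumerate}
\item If $\rho\ne0$, then $U_\rho(y)\ge(1-\rho/2)^{1/\rho}\,U_\rho(z)$.
\item If $\rho=0$, then $\sum_iz_i/y_i\le en/2$, and so $U_0(y)\ge(2/e)\,U_0(z)$. In this case the mechanism is strategyproof for Leontief utilities.
\item If $\rho=1$, then $\sum_iy_i\ge\sum_i\frac{q_i}{q_i+1}z_i$ for every partition into classes.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $f=f_\rho$. Let $\theta$ be strictly positive, and let $x=x(\theta)$ attain $V(\theta)$. If $\rho<1$, then $x$ is unique and strictly positive. The first-order condition is
\begin{equation}\label{eq:foc}
\sum_{k\in N}\theta_kf'(x_k)(z'_k-x_k)\le0\qquad\text{for all }z'\in P.
\end{equation}

For part 1, let $x^{(i)}\in P_{N\sm i}$ attain $V(0,\theta_{-i})$. Concavity and~\eqref{eq:foc} give
\[
\sum_{k\ne i}\theta_k\big(f(x^{(i)}_k)-f(x_k)\big)\le\theta_if'(x_i)x_i=\rho\,\theta_if(x_i).
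\]
That is, $V(\theta)-V(0,\theta_{-i})\ge(1-\rho)\theta_if(x_i)$. By~\eqref{eq:sum},
\[
\sum_if(y_i)\ge(2-\rho)\,\E[V(\theta)]\ge(1-\rho/2)\sum_if(z_i)=\sum_if\big((1-\rho/2)^{1/\rho}z_i\big).
\]

For part 2, \eqref{eq:foc} reads $\sum_i\theta_iz_i/x_i\le\sum_i\theta_i$. We have $\E[\ln\theta_i]=-1$, and $\E[\ln x_i]=g_i=\ln y_i$ by Lemma~\ref{lem:envelope}. Jensen's inequality gives $\E[\theta_i/x_i]\ge1/(ey_i)$. Taking expectations, $\sum_iz_i/(ey_i)\le n/2$. The bound on $U_0$ follows from the inequality of arithmetic and geometric means. Stretching coordinate $i$ by $c$ adds $\theta_i\ln c$ to $V(\theta)$, so the rule is scale covariant and Lemma~\ref{lem:sp} applies.

For part 3, let $Z_r$ be the total of $z$ over class $r$. Giving all of $Z_r$ to the member with the largest weight is feasible. The largest of $n_r$ uniform weights has mean $n_r/(n_r+1)$. Since all weights are at most $1$,
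\[
\sum_iy_i\ge\E\Big[\sum_ix_i(\theta)\Big]\ge\E[V(\theta)]\ge\sum_r\frac{n_r}{n_r+1}Z_r.\qedhere
\]
\end{proof}

\section{Conclusion and future work}

Exact optimality is incompatible with strategyproofness in bandwidth allocation, but we have shown that the loss is limited. It is at most a doubling of the capacities for every separable concave objective, and for every CES welfare function it vanishes as routes become shared. For Nash welfare, the vanishing loss is achieved by balanced fairness, which we proved converges to proportional fairness.

Several questions remain. We have not determined the best worst-case constants, and we do not claim that $2$ or $2/e$ is optimal. We also do not know whether a constant increase in capacity suffices for concave welfare functions that are not sums over agents.

Our deterministic mechanisms need not be Pareto optimal when routes omit links. It is open whether a deterministic, strategyproof and Pareto optimal mechanism can guarantee a constant fraction of the optimal Nash welfare in every network.

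Finally, there is the cost of computation. The balanced mechanism visits $\prod_r(n_r+1)$ states, which is polynomial for a fixed number of routes but exponential in general. The averaging mechanism evaluates $n$-dimensional integrals, although its randomized version solves a single convex program. It would be useful to obtain the same guarantees from deterministic mechanisms that run in polynomial time.

\begin{thebibliography}{99}
\small

\bibitem{bmpv} T.~Bonald, L.~Massouli\'e, A.~Prouti\`ere, and J.~Virtamo. A queueing analysis of max-min fairness, proportional fairness and balanced fairness. \emph{Queueing Systems}, 53, 2006.

\bibitem{bp} T.~Bonald and A.~Prouti\`ere. Insensitive bandwidth sharing in data networks. \emph{Queueing Systems}, 44, 2003.

\bibitem{bgm} S.~Br\^anzei, V.~Gkatzelis, and R.~Mehta. Nash social welfare approximation for strategic agents. In \emph{EC}, 2017.

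\bibitem{ckkm} J.~Cembrano, M.~Klimm, M.~Knaack, and A.~Merino. Strategyproof mechanisms without money for 2-exchange systems. arXiv:2612.01278, 2026.

\bibitem{cgg} R.~Cole, V.~Gkatzelis, and G.~Goel. Mechanism design for fair division: Allocating divisible items without payments. In \emph{EC}, 2013.

\bibitem{dg} S.~Dughmi and A.~Ghosh. Truthful assignment without money. In \emph{EC}, 2010.

\bibitem{fkv} D.~Fotakis, P.~Krysta, and C.~Ventre. Combinatorial auctions without money. arXiv:1310.0177, 2013.

\bibitem{fgss} E.~Friedman, A.~Ghodsi, S.~Shenker, and I.~Stoica. Strategyproofness, Leontief economies and the Kalai--Smorodinsky solution. Manuscript, 2011.

\bibitem{drf} A.~Ghodsi, M.~Zaharia, B.~Hindman, A.~Konwinski, S.~Shenker, and I.~Stoica. Dominant resource fairness: Fair allocation of multiple resource types. In \emph{NSDI}, 2011.

\bibitem{ghp} A.~Goel, R.~Hulett, and B.~Plaut. Markets beyond Nash welfare for Leontief utilities. arXiv:1807.05293, 2018.

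\bibitem{hm89} S.~Hart and A.~Mas-Colell. Potential, value, and consistency. \emph{Econometrica}, 57, 1989.

\bibitem{hm95} S.~Hart and A.~Mas-Colell. Egalitarian solutions of large games: II. The asymptotic approach. \emph{Mathematics of Operations Research}, 20, 1995.

\bibitem{hr} J.~Hartline and T.~Roughgarden. Optimal mechanism design and money burning. In \emph{STOC}, 2008.

\bibitem{ks} E.~Kalai and D.~Samet. Monotonic solutions to general cooperative games. \emph{Econometrica}, 53, 1985.

\bibitem{kalaismor} E.~Kalai and M.~Smorodinsky. Other solutions to Nash's bargaining problem. \emph{Econometrica}, 43, 1975.

\bibitem{kelly} F.~P. Kelly, A.~K. Maulloo, and D.~K.~H. Tan. Rate control for communication networks: Shadow prices, proportional fairness and stability. \emph{Journal of the Operational Research Society}, 49, 1998.

\bibitem{lou} Y.~Lou and J.~Luo. The price of strategyproofness in fair multi-resource allocation for cloud computing. arXiv:2609.38034, 2026.

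\bibitem{massoulie} L.~Massouli\'e. Structural properties of proportional fairness: Stability and insensitivity. \emph{Annals of Applied Probability}, 17, 2007.

\bibitem{mo} J.~Mo and J.~Walrand. Fair end-to-end window-based congestion control. \emph{IEEE/ACM Transactions on Networking}, 8, 2000.

\bibitem{myerson80} R.~B. Myerson. Conference structures and fair allocation rules. \emph{International Journal of Game Theory}, 9, 1980.

\bibitem{myerson81} R.~B. Myerson. Optimal auction design. \emph{Mathematics of Operations Research}, 6, 1981.

\bibitem{pps} D.~C. Parkes, A.~D. Procaccia, and N.~Shah. Beyond dominant resource fairness: Extensions, limitations, and indivisibilities. \emph{ACM Transactions on Economics and Computation}, 3, 2015.

\bibitem{plaut} B.~Plaut. Optimal Nash equilibria for bandwidth allocation. arXiv:1904.03322, 2019.

\bibitem{rt} T.~Roughgarden and \'E.~Tardos. How bad is selfish routing? \emph{Journal of the ACM}, 49, 2002.

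\bibitem{walton} N.~S. Walton. Insensitive, maximum stable allocations converge to proportional fairness. \emph{Queueing Systems}, 68, 2011.

\end{thebibliography}

\end{document}
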